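# The large-spin limit of the XXZ kink spectrum at fixed magnetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-$J$ ferromagnetic XXZ chain in a kink sector of fixed magnetization, with no external field and no cutoff. After division by $J$, the Hamiltonian approaches a free boson Hamiltonian in the norm resolvent sense, uniformly in the magnetization. The entire spectrum converges in Hausdorff distance at rate $J^{-1/2}$, which is optimal for large anisotropy. The spectral gap has a complete expansion in powers of $1/J$. This proves the large-spin conjecture of Koma, Nachtergaele and Starr.

## 1. Introduction

### The model

Fix $\Delta=\cosh\eta>1$ and put $q=e^{-\eta}$, $\kappa=\tanh\eta$. The interaction is
$$H_{x,x+1}=J^2-\Delta^{-1}(S^1_xS^1_{x+1}+S^2_xS^2_{x+1})-S^3_xS^3_{x+1}+J\kappa(S^3_x-S^3_{x+1})\ \ge 0 .$$
The kink Hilbert space is spanned by the configurations with $S^3_x=-J$ far to the left and $S^3_x=J$ far to the right. The GNS Hamiltonian $H_J=\sum_xH_{x,x+1}$ is the monotone form limit of the finite sums. Let $H_{J,M}$ be its restriction to the sector
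$$\sum_x\big(S^3_x-J\operatorname{sgn}(x-\tfrac12)\big)=M\in\mathbb Z,$$
and let $\gamma_{J,M}$ be the gap of $H_{J,M}$ above its ground state energy $0$.

For $r\in\mathbb R$ put
$$c_x=\cosh\eta(x-r),\quad t_x=\tanh\eta(x-r),\quad s_x=\frac1{2c_x},\quad \mu(r)=\sum_x\big(t_x-\operatorname{sgn}(x-\tfrac12)\big).$$
We have $\mu'<0$ and $\mu(r+1)=\mu(r)-2$. **Given $J$ and $M$, we always define $r$ by $\mu(r)=M/J$.**

The one-particle spin-wave operator is the Jacobi matrix on $\ell^2(\mathbb Z)$ given by
$$(hv)_x=d_xv_x-\Delta^{-1}(v_{x-1}+v_{x+1}),\qquad d_x=\frac{2c_x^2}{c_{x-1}c_{x+1}}=2-\kappa(t_{x+1}-t_{x-1}).$$
It is nonnegative and $hs=0$. Let $\tilde\gamma(r)=\inf\sigma(h|_{s^\perp})$. Let $\mathcal F$ be the bosonic Fock space over $\ell^2(\mathbb Z)$, with vacuum $\Omega$, and let $\mathcal F^\perp\subset\mathcal F$ be the Fock space over $s^\perp$. We compare
$$A=J^{-1}H_{J,M}\qquad\text{with}\qquad B=d\Gamma(h)|_{\mathcal F^\perp}.$$

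### Previous results

- Koma, Nachtergaele and Starr [KNS] proved $\gamma_{J,M}>0$. Their Conjecture 2.5 states that $\gamma_{J,M}/J\to\tilde\gamma(r)$ as $J\to\infty$ at fixed $M/J$. Their Conjecture 2.4(1) states that the first excited level is an isolated eigenvalue for $J\ge3/2$.
- Caputo and Martinelli [CM] proved $cJ\le\gamma_{J,M}\le CJ$.
- Michoel and Nachtergaele [MN] (see also [MN2]) proved strong resolvent convergence of $H_J/J$ to $d\Gamma(h)$, without fixing $M$. Strong convergence does not exclude additional spectrum, so it gives no lower bound on the gap. To exclude such spectrum they truncate the boson occupation numbers $N_x$, or add a nonlocal pinning term proportional to $\sup_xN_x$. They leave the conjecture open.
- Mulherkar, Nachtergaele, Sims and Starr [MNSS] proved that the lowest excitations are isolated when $J\ge3/2$ and $\Delta>18J^{5/2}$.
- Manai and Warzel [MW] justified the quadratic approximation of low-energy spectra for mean-field spin systems. Their setting does not include the infinite chain.

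To my knowledge, even the existence of the limit in Conjecture 2.5 has remained open.

### New results

**Theorem 1 (the whole spectrum).** Fix $\Delta>1$.

(a) For each $E>0$ there are $C_E,J_E$ with the following property. For all $J\ge J_E$ and all $M$ there is a self-adjoint $V$ with $\|V\|\le C_EJ^{-1/2}$ such that the restrictions of $A-V$ and $B$ to their spectral subspaces for $(-\infty,E)$ are unitarily equivalent.

(b) There are unitaries $W_{J,M}$ from $\mathcal F^\perp$ onto the sector such that
$$\lim_{J\to\infty}\sup_M\big\|W_{J,M}^*(A+1)^{-1}W_{J,M}-(B+1)^{-1}\big\|=0 .$$

(c) For all $J$ and $M$, the Hausdorff distance between $\sigma(A)$ and $\sigma(B)$ is at most $C(\Delta)J^{-1/2}$. The same holds for the essential spectra.

**Theorem 2 (the gap).** Fix $\Delta>1$. For $J\ge J_0(\Delta)$ and every $M$, the gap $\gamma_{J,M}$ is a simple isolated eigenvalue of $H_{J,M}$. There are continuous $1$-periodic functions $\gamma_1,\gamma_2,\dots$ such that, for every $k\ge0$ and uniformly in $M$,
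$$\gamma_{J,M}=J\tilde\gamma(r)+\sum_{j=1}^k\gamma_j(r)J^{1-j}+O(J^{-k}).$$

The case $k=0$ proves Conjecture 2.5 of [KNS]. The first assertion proves their Conjecture 2.4(1) for every $\Delta>1$ and $J\ge J_0(\Delta)$. We do not treat smaller spins.

**Theorem 3 (sharpness).** For all sufficiently large $\Delta$:

(a) $\gamma_1\not\equiv0$, so the error in $\gamma_{J,M}=J\tilde\gamma(r)+O(1)$ cannot be improved.

(b) There are $c>0$ and sectors $M_J$ in which the Hausdorff distance between $\sigma(A)$ and $\sigma(B)$ is at least $cJ^{-1/2}$ for all large $J$.

Part (b) is caused by the cubic spin-wave interaction. Theorem 2.3 in the arXiv version of [MN] asserts spectral concentration on the scale $o(J^{-1}\ln J)$, but its proof omits this term. We do not use that statement.

**Method.** We restrict polynomials in the spin variables to the sector. This gives an exact bosonization with no zero mode (§4), which is nearly isometric on states with a bounded number of bosons (§5). The main step is to show that these states exhaust the low-energy space (§6). For this we apply the Caputo–Martinelli inequality to a small fraction of the legs of a spin ladder. The ladder comes from [KNS], its probabilistic form from [CM], and the non-unitary boson map is of Dyson–Maleev type [D].

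**Conventions.** Put $n=2J$ and $\varepsilon=n^{-1/2}$. By translation we may assume $|r|\le1$, so that $s_0\ge1/(2\Delta)$. Constants may depend on $\Delta$ and on fixed auxiliary parameters, but never on $J$ or $M$. The subspaces with at most $K$ bosons are $\mathcal F_K$ and $\mathcal F_K^\perp$.

## 2. The Jacobi operator

The existence of the bound state in the next lemma is stated without proof in [MN].

**Lemma 1.** We have $h\ge0$, $\ker h=\mathbb Cs$ and $\sigma_{\rm ess}(h)=[2-2/\Delta,\,2+2/\Delta]$. The number $\tilde\gamma(r)$ is a simple eigenvalue of $h$ in $(0,2-2/\Delta)$.

*Proof.* The essential spectrum is as stated because $d_x\to2$. We have $\Delta h=D^*D$, where
$$(Dv)_x=\sqrt{c_x/c_{x+1}}\;v_x-\sqrt{c_{x+1}/c_x}\;v_{x+1},$$
and $\ker D=\mathbb Cs$. Solutions of $D^*v=0$ are multiples of $\sqrt{c_xc_{x+1}}$, so $\ker D^*=0$ in $\ell^2$. Hence $DD^*$ is unitarily equivalent to $\Delta h|_{s^\perp}$.

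The diagonal entries of $DD^*$ are $2\Delta-\sinh\eta\,(t_{x+1}-t_x)$. Its $(x-1,x)$ entry is $-\alpha_x$, where $\alpha_x=c_x/\sqrt{c_{x-1}c_{x+1}}$. Since $c_{x-1}c_{x+1}=c_x^2+\sinh^2\eta$, we have $\Delta^{-1}\le\alpha_x\le1$. Also $\sum_x(1-\alpha_x^2)=\sum_x(1-d_x/2)=2\kappa$.

Take $v^L_x=(1-|x|/L)_+$. As $L\to\infty$,
$$\langle v^L,(DD^*-2\Delta+2)v^L\rangle\to-2\sinh\eta+2\sum_x(1-\alpha_x)\le-2\sinh\eta+\frac{4\sinh\eta}{\Delta+1}<0 .$$
So $h|_{s^\perp}$ has an eigenvalue below its essential spectrum. Eigenvalues of $h$ are simple because the Wronskian of two $\ell^2$ solutions vanishes. ∎

States of $B$ with $k$ bosons have energy at least $k\tilde\gamma(r)$. By continuity and periodicity in $r$, the two lowest eigenvalues $0$ and $\tilde\gamma(r)$ of $B$ are therefore simple and isolated, uniformly in $r$.

## 3. Probabilistic representation

Write the spin at $x$ as the symmetric combination of $n$ spins $\frac12$ at sites $(x,i)$, $1\le i\le n$. We call $x$ the *rung* and $i$ the *leg*. Let $\xi_{x,i}$ be $1$ for a down spin and $0$ for an up spin, and put $\omega_x=\sum_i\xi_{x,i}=J-S^3_x$. Then
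$$H_{x,x+1}=\sum_{i,j}\pi_x^{ij},$$
where $\pi_x^{ij}$ is the projection onto $(q^{1/2}|10\rangle-q^{-1/2}|01\rangle)/\sqrt{2\Delta}$ at the sites $(x,i),(x+1,j)$.

Under $\mathbb P$, let the $\xi_{x,i}$ be independent Bernoulli variables with mean $p_x=(1-t_x)/2$ and hence variance $s_x^2$. This measure is carried by the countable set of kink configurations and charges each of them. Dividing wave functions by $\sqrt{\mathbb P}$ identifies the kink Hilbert space with the functions of $\omega$ in $L^2(\mathbb P)$.

Put $\chi_{x,i}=(\xi_{x,i}-p_x)/s_x$. The orthonormal functions $1$ and $\chi$ correspond to the vectors $\sqrt p\,|1\rangle+\sqrt{1-p}\,|0\rangle$ and $\sqrt{1-p}\,|1\rangle-\sqrt p\,|0\rangle$. Using $p_x=s_xe^{-\eta(x-r)}$ and $1-p_x=s_xe^{\eta(x-r)}$, we find that $\pi_x^{ij}$ becomes the projection, in its two variables, onto
$$\frac{c_x\chi_{x,i}-c_{x+1}\chi_{x+1,j}+\sinh\eta\;\chi_{x,i}\chi_{x+1,j}}{\sqrt{2\Delta c_xc_{x+1}}}.\tag{1}$$

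Let $X=\sum_{x,i}(\xi_{x,i}-p_x)$. Because $\mu(r)=M/J$, the variable $X$ is integer valued and our sector is $\{X=0\}$. Put
$$z=\mathbb P(X=0),\qquad\nu=\mathbb P(\,\cdot\mid X=0).$$
Then $A$ acts on the functions of $\omega$ in $L^2(\nu)$. It annihilates constants, and its quadratic form is
$$\mathcal E(f)=\frac2n\sum_{x,i,j}\|\pi_x^{ij}f\|_\nu^2 .$$

We use two known results.

**The Caputo–Martinelli inequality** [CM, Theorem 1.1]. There is $C_0=C_0(\Delta)$ with the following property. Take any number $m$ of legs and any finite interval of rungs, and condition the product measure on any value of the particle number. Then every function $\varphi$ satisfies
$$\operatorname{Var}(\varphi)\le\frac{C_0}m\sum_x\sum_{i,j\le m}\|\pi_x^{ij}\varphi\|^2.\tag{2}$$
(The Dirichlet form in [CM] is $2\Delta m^{-1}\sum\|\pi_x^{ij}\varphi\|^2$.) The inequality extends to infinite legs. Indeed, condition on the configuration being full to the left of $-L$ and empty to the right of $L$, and let $L\to\infty$. These events increase to the whole space.

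**The local limit theorem.** Let $S$ be a sum of independent centered Bernoulli variables with total variance $\sigma^2<\infty$. As $\sigma\to\infty$,
$$\sigma\,\mathbb P(S=y)-(2\pi)^{-1/2}e^{-y^2/2\sigma^2}\to0,\tag{3}$$
uniformly in the summands and in $y$ in the coset of $\mathbb Z$ that carries $S$. This follows by Fourier inversion from the central limit theorem and the bound $|\mathbb Ee^{i\theta S}|\le e^{-2\sigma^2\theta^2/\pi^2}$ for $|\theta|\le\pi$.

Since $\operatorname{Var}X=n\|s\|^2$, we have $z\asymp\varepsilon$ for large $n$.

## 4. Exact bosonization in a sector

Let $e_k(\chi_x)$ be the $k$th elementary symmetric polynomial in $\chi_{x,1},\dots,\chi_{x,n}$. It is zero for $k>n$. Define $I:\mathcal F\to L^2(\mathbb P)$ by
$$I\prod_x(a_x^*)^{k_x}\Omega=\prod_xk_x!\,\varepsilon^{k_x}e_{k_x}(\chi_x).$$
The operator $I^*I$ is diagonal in the occupation basis, with entries $\prod_x\prod_{j<k_x}(1-j/n)$. So $I$ is a contraction, and $I^*I=1+O(\varepsilon^2)$ on each $\mathcal F_K$. Our bosonization map is
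$$TF=(IF)|_{\{X=0\}}\in L^2(\nu).$$

Put $N_x=a_x^*a_x$ and $b_x=(1-\varepsilon^2N_x)a_x$. Define
$$\begin{aligned}\hat A(\varepsilon)=\sum_x\Big[&d_xN_x-\Delta^{-1}a_x^*(b_{x-1}+b_{x+1})+2\varepsilon\kappa s_x(a_x^*+b_x)(N_{x-1}-N_{x+1})\\&-2\varepsilon^2\big(1-\kappa(t_{x+1}-t_x)\big)N_xN_{x+1}\Big]\end{aligned}$$
and
$$\hat Z(\varepsilon)=a^*(s)+Y(\varepsilon),\qquad Y(\varepsilon)=\sum_x(s_xb_x+\varepsilon t_xN_x).$$

These are polynomials in $\varepsilon$. Their coefficients are bounded maps $\mathcal F_K\to\mathcal F_{K+1}$, uniformly in $r$. For $a(s)$ and $a^*(s)$ this holds because $s\in\ell^2$. Every other term is a sum over $x$, with bounded coefficients, of local normal ordered monomials that contain both a creation and an annihilation operator. Such a sum is bounded by Cauchy–Schwarz and $\sum_x\|a_xF\|^2\le K\|F\|^2$.

The first two coefficients of $\hat A$ are
$$A_0=d\Gamma(h),\qquad A_1=\kappa\sum_xc_x^{-1}(a_x^*+a_x)(N_{x-1}-N_{x+1}).\tag{4}$$

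**Lemma 2.** On each $\mathcal F_K$ we have $J^{-1}H_JI=I\hat A(\varepsilon)$ and $\varepsilon XI=I\hat Z(\varepsilon)$.

*Proof.* For $\alpha,\beta\in\{0,1\}$ let $\Sigma_x^{\alpha\beta}=\sum_i|\chi^\alpha\rangle\langle\chi^\beta|_{(x,i)}$. Then
$$\Sigma^{10}e_k=(k+1)e_{k+1},\qquad\Sigma^{01}e_k=(n-k+1)e_{k-1},\qquad\Sigma^{11}e_k=ke_k .$$
So $I$ intertwines $\varepsilon\Sigma^{10},\ \varepsilon\Sigma^{01},\ \Sigma^{11},\ \varepsilon^2\Sigma^{00}$ with $a^*,\ b,\ N,\ 1-\varepsilon^2N$, respectively.

Let $y=x+1$. By (1) and the addition formulas,
$$\begin{aligned}2H_{x,y}={}&(1-\kappa t_y)\Sigma_x^{11}\Sigma_y^{00}+(1+\kappa t_x)\Sigma_x^{00}\Sigma_y^{11}+\kappa(t_y-t_x)\Sigma_x^{11}\Sigma_y^{11}\\&-\Delta^{-1}(\Sigma_x^{10}\Sigma_y^{01}+\Sigma_x^{01}\Sigma_y^{10})\\&+2\kappa s_y\Sigma_x^{11}(\Sigma_y^{10}+\Sigma_y^{01})-2\kappa s_x(\Sigma_x^{10}+\Sigma_x^{01})\Sigma_y^{11}.\end{aligned}$$
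Since $\chi_{x,i}^2=1+(t_x/s_x)\chi_{x,i}$, we also have
$$X=\sum_x\big[s_x(\Sigma_x^{10}+\Sigma_x^{01})+t_x\Sigma_x^{11}\big].$$
With $J^{-1}=2\varepsilon^2$, substitution proves both identities on occupation basis vectors. On such a vector only finitely many bonds contribute, and the series for $X$ converges in $L^2$. The identities extend to $\mathcal F_K$ because $H_J$ and $X$ are closed. ∎

It follows that $AT=T\hat A$ and $T\hat Z=0$. The second identity lets us eliminate the zero mode.

Let $P$ be the orthogonal projection onto $\mathcal F^\perp$. Put $a_\circ=a(s)/\|s\|$ and $\Lambda=\|s\|^{-1}(a_\circ a_\circ^*)^{-1}a_\circ$. Then $a^*(s)\Lambda=1-P$, and so
$$T=TP+Ta^*(s)\Lambda=TP-TY\Lambda .$$
The operator $Y\Lambda$ maps $\mathcal F_K$ into $\mathcal F_{K-1}$. Iteration therefore gives
$$T=TR(\varepsilon),\qquad R(\varepsilon)=P\sum_{j\ge0}(-Y(\varepsilon)\Lambda)^j:\ \mathcal F_K\to\mathcal F_K^\perp,\tag{5}$$
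where the sum is finite on each $\mathcal F_K$. Note that $R(\varepsilon)$ is the identity on $\mathcal F_K^\perp$.

Define $B(\varepsilon)=R(\varepsilon)\hat A(\varepsilon)$ on $\bigcup_K\mathcal F_K^\perp$. We obtain the exact relation
$$AT=TB(\varepsilon),\qquad B(\varepsilon)=B+\varepsilon B_1+\varepsilon^2B_2+\cdots,\qquad B_1=R(0)A_1.\tag{6}$$
On each $\mathcal F_K^\perp$ this is a polynomial in $\varepsilon$, and its coefficients are uniformly bounded maps into $\mathcal F^\perp_{K+1}$.

Let $\Theta$ be the parity of the boson number. The definitions give $\Theta\hat A(\varepsilon)\Theta=\hat A(-\varepsilon)$, $\Theta Y(\varepsilon)\Theta=-Y(-\varepsilon)$ and $\Theta\Lambda\Theta=-\Lambda$. Hence
$$\Theta B_j\Theta=(-1)^jB_j.\tag{7}$$

## 5. The map $T$ is nearly isometric

Let $\mathcal N$ be the operator on $L^2(\mathbb P)$ that multiplies a product of $k$ distinct variables $\chi_{x,i}$ by $k$.

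**Lemma 3.** Fix $0<\rho<1$. There are $c_\rho,C_\rho>0$ such that, for large $n$,
$$\|\rho^{\mathcal N}e^{i\theta X}\rho^{\mathcal N}\|\le e^{-c_\rho n\theta^2}\qquad(|\theta|\le\pi),\tag{8}$$
$$\|\rho^{\mathcal N}\varphi\|_\nu\le C_\rho\|\varphi\|_{\mathbb P}\qquad(\varphi\in L^2(\mathbb P)).\tag{9}$$

*Proof.* The operator in (8) is the tensor product of a contraction with $n$ copies of a $2\times2$ matrix $D_\rho OD_\rho$, one for each site of rung $0$. Here $D_\rho=\operatorname{diag}(1,\rho)$, and $O$ is unitary with $|O_{01}|^2=|O_{10}|^2=\beta:=4s_0^2\sin^2(\theta/2)$.

The singular values $\sigma_2\le\sigma_1\le1$ of $D_\rho OD_\rho$ satisfy
$$\sigma_1\sigma_2=\rho^2,\qquad\sigma_1^2+\sigma_2^2=1+\rho^4-\beta(1-\rho^2)^2 .$$
Thus $\sigma_2\ge\rho^2$, and so $\sigma_1^2\le1-\beta(1-\rho^2)^2$. This proves (8).

Integrating (8) over $\theta$ gives $\|\rho^{\mathcal N}1_{\{X=0\}}\rho^{\mathcal N}\|\le C\varepsilon$. Dividing by $z\asymp\varepsilon$ gives (9). ∎

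**Lemma 4.** Fix $K$ and let $T_K=T|_{\mathcal F_K^\perp}$. Then $\|T_K^*T_K-1\|\to0$ as $n\to\infty$, uniformly in $M$.

*Proof.* For a unit vector $F\in\mathcal F_K^\perp$ put $\psi_F(\tau)=\mathbb E[|IF|^2e^{i\tau\varepsilon X}]$. Fourier inversion gives
$$\|TF\|_\nu^2=\int_{-\pi/\varepsilon}^{\pi/\varepsilon}\psi_F\,d\tau\Big/\int_{-\pi/\varepsilon}^{\pi/\varepsilon}\psi_\Omega\,d\tau.\tag{10}$$
By (8) with $\rho=\frac12$, we have $|\psi_F(\tau)|\le4^Ke^{-c\tau^2}$ on this interval.

By Lemma 2, for each fixed $j$,
$$\mathbb E\big[|IF|^2(\varepsilon X)^j\big]=\langle I^*IF,\hat Z^jF\rangle=\langle F,(a(s)+a^*(s))^jF\rangle+O(\varepsilon).$$
The mode $s$ is empty in $F$. So the last inner product is the $j$th moment of a centered Gaussian of variance $\|s\|^2$.

Take any sequence of triples $(n,M,F)$ with $n\to\infty$, and pass to a subsequence along which $\|s\|\to\sigma$. By the method of moments, $\psi_F$ and $\psi_\Omega$ both converge pointwise to $e^{-\sigma^2\tau^2/2}$. By dominated convergence, (10) tends to $1$. Since the sequence was arbitrary, the lemma follows. ∎

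## 6. No low-energy state is missed

**Proposition 5.** For every $E>0$ there are $K$ and $n_0$ such that, for all $n\ge n_0$ and all $M$,
$$\mathcal E(f)\ge E\|f\|_\nu^2\qquad\text{for every }f=f(\omega)\text{ orthogonal to }T\mathcal F_K^\perp .$$

*Proof.* Suppose that $\|f\|_\nu=1$, $\mathcal E(f)\le E$ and $f\perp T\mathcal F_K^\perp$. We derive a contradiction for suitable $K$ and large $n$.

Choose $\delta\in(0,\frac12)$ with $C_0\delta E\le\frac14$, and put $m=\lceil\delta n\rceil$. For large $n$ we have $m\le2\delta n$. Let $\mathcal G$ be the $\sigma$-field generated by legs $m+1,\dots,n$, and put $\bar f=\nu[f\mid\mathcal G]$. Write $X=X'+X''$, where $X'$ is the contribution of the first $m$ legs. Define
$$\mathcal A=\{|X''|\le\ell\sqrt n\}\in\mathcal G,\qquad\ell^2=\frac{4\Delta}{\Delta-1}.$$
By orthogonality,
$$1=\|f-\bar f\|_\nu^2+\|1_{\mathcal A^c}\bar f\|_\nu^2+\|1_{\mathcal A}\bar f\|_\nu^2.\tag{11}$$
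We show that each term is at most $\frac14$.

*First term.* Since $f$ depends only on $\omega$, we have $\sum_x\|\pi_x^{ij}f\|_\nu^2=\mathcal E(f)/(2n)$ for every pair $i,j$. Given $\mathcal G$, the first $m$ legs have the product law conditioned on the value of $X'$. So (2) gives
$$\|f-\bar f\|_\nu^2\le\frac{C_0}m\,m^2\,\frac{\mathcal E(f)}{2n}\le C_0\delta E\le\frac14 .$$

*Second term.* Write
$$H_{x,x+1}=\Delta^{-1}(J^2-S_x\cdot S_{x+1})+(1-\Delta^{-1})(J^2-S^3_xS^3_{x+1})+J\kappa(S_x^3-S_{x+1}^3).$$
The first summand is nonnegative. The last summand telescopes to at least $-2J^2$ on any interval. For the middle one, use $2S_x^3S^3_{x+1}\le(S_x^3)^2+(S^3_{x+1})^2$ and $J^2-(S_x^3)^2=\omega_x(n-\omega_x)$. For $n\ge E$ this gives
$$\nu\Big[|f|^2\sum_x\omega_x(n-\omega_x)\Big]\le\frac\Delta{\Delta-1}\big(J\mathcal E(f)+2J^2\big)\le\frac\Delta{\Delta-1}\,n^2 .$$

Given $\omega$, the rungs are independent, and the number of particles of rung $x$ in the first $m$ legs is hypergeometric. Hence $\nu[X'\mid\omega]=\frac mnX=0$, and
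$$\nu[X'^2\mid\omega]=\frac{m(n-m)}{n^2(n-1)}\sum_x\omega_x(n-\omega_x)\le\frac1n\sum_x\omega_x(n-\omega_x).$$
Under $\nu$ we have $X''=-X'$. The inequalities of Jensen and Chebyshev now give
$$\|1_{\mathcal A^c}\bar f\|_\nu^2\le\nu[1_{\mathcal A^c}|f|^2]\le\frac{\nu[|f|^2X'^2]}{\ell^2n}\le\frac14 .$$

*Third term.* Put $\tilde f=z^{-1}f1_{\{X=0\}}\in L^2(\mathbb P)$ and $w=z^{-1}\mathbb P(X=0\mid\mathcal G)$. Then $w$ is the density of $\nu$ with respect to $\mathbb P$ on $\mathcal G$, and $w\bar f=\mathbb E[\tilde f\mid\mathcal G]$.

Apply (3) to $X'$, which has variance $m\|s\|^2$. It shows that $w\ge w_0$ on $\mathcal A$ for large $n$, where $w_0>0$ depends only on $\delta$ and $\Delta$. Therefore
$$\|1_{\mathcal A}\bar f\|_\nu^2\le w_0^{-1}\big\|\mathbb E[\tilde f\mid\mathcal G]\big\|_{\mathbb P}^2 .$$

By (5), $T\mathcal F_K=T\mathcal F_K^\perp$, so $\tilde f$ is orthogonal to $I\mathcal F_K$ in $L^2(\mathbb P)$. Hence the expansion of $\tilde f$ in the orthogonal functions $\prod_xe_{k_x}(\chi_x)$ contains only terms with $|k|=\sum_xk_x>K$.

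Conditioning on $\mathcal G$ deletes the monomials that involve one of the first $m$ legs. It keeps these functions orthogonal, and it multiplies their squared norms by
$$\prod_x\binom{n-m}{k_x}\Big/\binom n{k_x}\le(1-\delta)^{|k|}.$$
With $\rho=(1-\delta)^{1/4}$ we conclude that
$$\big\|\mathbb E[\tilde f\mid\mathcal G]\big\|_{\mathbb P}\le\|\rho^{2\mathcal N}\tilde f\|_{\mathbb P}\le\rho^K\|\rho^{\mathcal N}\tilde f\|_{\mathbb P}\le C_\rho\,\rho^K .$$
The last step is the dual of (9), because $\langle\rho^{\mathcal N}\tilde f,\varphi\rangle_{\mathbb P}=\langle f,\rho^{\mathcal N}\varphi\rangle_\nu$.

Choose $K$ with $w_0^{-1}C_\rho^2\rho^{2K}\le\frac14$. This choice does not depend on $n$, $M$ or $f$. Now (11) gives $1\le\frac34$, a contradiction. ∎

## 7. Proof of Theorem 1

**Lemma 6.** For all $J$ and $M$, both $\sigma(A)$ and $\sigma(B)$ contain $[\Delta+1,\infty)$.

*Proof.* Let $\mathcal I_k=[k(2-2/\Delta),\,k(2+2/\Delta)]$ for $k\ge1$. The intervals $\mathcal I_k$ and $\mathcal I_{k+1}$ meet when $k\ge(\Delta-1)/2$, so their union contains $[\Delta+1,\infty)$. By Lemma 1, $\mathcal I_k\subset\sigma(B)$.

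Let $\Psi$ be a normalized ground state in sector $M+k$. Let $\Psi_L$ be its restriction to the configurations with $\omega_x=n$ for $x\le-L$ and $\omega_x=0$ for $x\ge L$. Every bond term annihilates $\Psi_L$, except the two at the boundary. Each of those contributes at most $\|H_{x,x+1}\|\,\|\Psi_L-\Psi\|$, which tends to $0$.

On a single particle in an empty region, $H_J/J$ acts as $v_x\mapsto2v_x-\Delta^{-1}(v_{x-1}+v_{x+1})$. Add to $\Psi_L$ a total of $k$ one-particle approximate eigenvectors of this operator. Choose their supports finite, contained in $[L+2,\infty)$, and at mutual distance at least $2$. This gives approximate eigenvectors of $A$ for every point of $\mathcal I_k$. ∎

**Part (a).** Take $K$ from Proposition 5, and enlarge it so that $K\min_r\tilde\gamma(r)\ge E$. In this paragraph $B$ is restricted to $\mathcal F_K^\perp$, which contains its whole spectral subspace below $E$.

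By (6) and Lemma 4 applied with $K+1$, we have $\|AT_K-T_KB\|\le C\varepsilon$. Let $G=T_K^*T_K$, so that $\|G-1\|\le\frac12$ for large $n$. The operator $T_K^*AT_K=GB+O(\varepsilon)$ is self-adjoint, and hence $\|[G,B]\|\le C\varepsilon$. The binomial series in $G-1$ then gives $\|[G^{-1/2},B]\|\le C\varepsilon$. So the isometry $U=T_KG^{-1/2}$ satisfies
$$\|AU-UB\|\le C\varepsilon .$$

Let $Q=UU^*$, whose range lies in the domain of $A$. Put
$$V=(QAQ-UBU^*)+(1-Q)AQ+\big((1-Q)AQ\big)^* .$$
Then $V$ is self-adjoint, $\|V\|\le3\|AU-UB\|$, and
$$A-V=UBU^*\oplus(1-Q)A(1-Q).\tag{12}$$
By Proposition 5 the second block is at least $E$. This proves (a).

**Part (b).** By Lemma 6, $A$ is unbounded, so $1-Q$ has infinite rank. Hence $U$ extends to a unitary $W$ from $\mathcal F^\perp$ onto the sector. By (12),
$$\|W^*(A+1)^{-1}W-(B+1)^{-1}\|\le C_EJ^{-1/2}+(E+1)^{-1}.$$
Now let $E$ tend to infinity sufficiently slowly with $J$.

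**Part (c).** A bounded self-adjoint perturbation $V$ moves the spectrum and the essential spectrum by at most $\|V\|$ in Hausdorff distance. For large $J$, part (a) with $E=\Delta+3$ therefore handles all spectral points in $[0,\Delta+1]$. Lemma 6 handles the rest. For the remaining values of $J$, Lemma 6 bounds both distances by $\Delta+1$, and we enlarge the constant. ∎

## 8. Proof of Theorem 2

Apply Theorem 1(a) with $E=3$, together with the min–max principle and the last paragraph of §2. For large $J$, the two lowest spectral points of $A$ are simple isolated eigenvalues. The first is $0$. The second, $\gamma_{J,M}/J$, is the only spectral point of $A$ within some fixed distance of $\tilde\gamma(r)$.

Let $F_0$ be a real unit eigenvector of $B$ for $\beta_0=\tilde\gamma(r)$. Let $\mathsf S$ equal $(B-\beta_0)^{-1}$ on the orthogonal complement of $F_0$, with $\mathsf SF_0=0$. This operator is uniformly bounded and preserves the boson number. Define recursively
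$$\beta_j=\sum_{i=1}^j\langle F_0,B_iF_{j-i}\rangle,\qquad F_j=\mathsf S\sum_{i=1}^j(\beta_i-B_i)F_{j-i}.\tag{13}$$
The $\beta_j$ are real, continuous and $1$-periodic in $r$. The vectors $F_j\in\mathcal F^\perp_{j+1}$ are uniformly bounded. By (7) and induction, $\Theta F_j=(-1)^{j+1}F_j$, and $\beta_j=0$ for odd $j$.

Put $F=\sum_{j\le2k+1}\varepsilon^jF_j$ and $\beta=\sum_{j\le2k+1}\varepsilon^j\beta_j$. The recursion gives $(B(\varepsilon)-\beta)F=O(\varepsilon^{2k+2})$ in $\mathcal F^\perp_{2k+3}$. By (6) and Lemma 4,
$$\|(A-\beta)TF\|_\nu=O(\varepsilon^{2k+2}),\qquad\|TF\|_\nu\to1 .$$
So $A$ has spectrum within $O(\varepsilon^{2k+2})$ of $\beta$, and that spectral point must be $\gamma_{J,M}/J$. This proves the expansion with $\gamma_j=2^{-j}\beta_{2j}$. ∎

## 9. Proof of Theorem 3

We parametrize $r$ by $t_0=-\tanh(\eta r)\in[\frac14,\frac12]$. As $\Delta\to\infty$, the following limits hold uniformly in $t_0$: $\kappa\to1$, $t_x\to\operatorname{sgn}x$ uniformly in $x\ne0$, and $\sum_{x\ne0}s_x^2\to0$. So $h$ converges in norm to the diagonal matrix with
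$$d_{-1}=1-t_0,\qquad d_0=0,\qquad d_1=1+t_0,\qquad d_x=2\quad(|x|\ge2).$$
For large $\Delta$, the spectrum of $h$ below $7/4$ therefore consists of three eigenvalues $0<\lambda<\lambda'$, with $\lambda\to1-t_0$ and $\lambda'\to1+t_0$.

**Part (a).** Fix $t_0$. All the operators in (13), composed with $P$, converge in norm on each $\mathcal F_K$ as $\Delta\to\infty$. So we may compute the limit of $\beta_2$ from the limiting coefficients.

In the limit $F_0=a_{-1}^*\Omega$, and
$$\hat A(\varepsilon)F_0=(1-t_0)F_0+2\varepsilon a^*(s)F_0,\qquad\Lambda a^*(s)F_0=F_0,\qquad Y(\varepsilon)F_0=-\varepsilon F_0 .$$
Hence $B(\varepsilon)F_0=(1-t_0+2\varepsilon^2)F_0$. It follows that $\gamma_1=\beta_2/2\to1$ as $\Delta\to\infty$.

**Part (b).** We exhibit a Fermi resonance, that is, a degeneracy between a one-boson and a two-boson level that the cubic term splits.

Since $2\lambda-\lambda'\to1-3t_0$, for every large $\Delta$ there is $r_*$ with
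$$\lambda'=2\lambda=:E_* .$$
At this point $t_0\to\frac13$ and $E_*\to\frac43$ as $\Delta\to\infty$.

For $r$ near $r_*$, let $u,v$ be real unit eigenvectors of $h$ for $\lambda,\lambda'$, with $u_{-1},v_1>0$. The spectral subspace of $B$ near $E_*$ is spanned by
$$\Phi_1=a^*(v)\Omega,\qquad\Phi_2=2^{-1/2}a^*(u)^2\Omega .$$
Let $\Pi$ be the projection onto this subspace.

*The effective coupling.* We claim that $\Pi B_1\Pi=\Pi A_1\Pi$. For $F\in\mathcal F_K^\perp$, the operator $R(0)$ sends $a^*(s)^jF$ to a multiple of $F$, and this multiple is zero for odd $j$. Since $A_1$ adds at most one boson, the only possible extra contribution comes from the component of $A_1\Phi_2$ along $a^*(s)^2\Phi_1$. That component vanishes, because the three-boson part of $A_1\Phi_2$ lies in the range of $a^*(u)$ and $u\perp s,v$.

By (4), $\Pi B_1\Pi$ is therefore the symmetric matrix with zero diagonal and off-diagonal entry
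$$g=\sqrt2\,\kappa\sum_x\frac{u_x}{c_x}\,(u_{x-1}v_{x-1}-u_{x+1}v_{x+1}).\tag{14}$$

*The coupling is nonzero.* Take $r=r_*$ and let $\delta=1/\Delta\to0$. The eigenvalue equation for $u$ is $(d_x-\lambda)u_x=\delta(u_{x-1}+u_{x+1})$, and $|d_x-\lambda|\ge\frac12$ for $x\ne-1$. Iteration gives $|u_x|\le(4\delta)^{|x+1|}$. In the same way, $|v_x|\le(4\delta)^{|x-1|}$. Using the equations once more, we get
$$(u_{-1},u_0,u_1)\sim\big(1,\,-\tfrac32\delta,\,-\tfrac94\delta^2\big),\qquad(v_{-1},v_0,v_1)\sim\big(\tfrac98\delta^2,\,-\tfrac34\delta,\,1\big).$$
Also $1/c_0\to2\sqrt2/3$, $1/c_{-1}\sim\sqrt2\,\delta$, and $\sup_{x\ne0}1/c_x=O(\delta)$.

In the sum in (14), the terms $x=-1$ and $x=0$ are asymptotic to $-\frac98\sqrt2\,\delta^3$ and $-\frac{27}8\sqrt2\,\delta^3$. The other terms total $O(\delta^4)$. Thus
$$g(r_*)\sim-9\Delta^{-3},$$
and $g(r_*)\ne0$ for all large $\Delta$.

*The splitting.* Fix such a $\Delta$, and let $M_J$ be an integer nearest to $J\mu(r_*)$. Then $r=r_*+O(\varepsilon^2)$. So the two eigenvalues of $B$ near $E_*$ are $E_*+O(\varepsilon^2)$, and the rest of $\sigma(B)$ stays a fixed distance away.

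Put $\Phi_\pm=(\Phi_1\pm\Phi_2)/\sqrt2$ and
$$F_\pm=\Phi_\pm-\varepsilon(B-E_*)^{-1}(1-\Pi)B_1\Phi_\pm,$$
with the inverse taken on the range of $1-\Pi$. Since $\Pi B_1\Phi_\pm=\pm g\Phi_\pm$, we have
$$(B(\varepsilon)-E_*\mp\varepsilon g)F_\pm=O(\varepsilon^2).$$
By (6) and Lemma 4, $A$ has spectrum at $E_*\pm g(r_*)\varepsilon+o(\varepsilon)$. These points lie at distance $(|g(r_*)|+o(1))(2J)^{-1/2}$ from $\sigma(B)$. ∎

## References

- [CM] P. Caputo, F. Martinelli, *Relaxation time of anisotropic simple exclusion processes and quantum Heisenberg models*, Ann. Appl. Probab. 13 (2003); arXiv:math/0202025.
- [D] F. J. Dyson, *General theory of spin-wave interactions*, Phys. Rev. 102 (1956), 1217.
- [KNS] T. Koma, B. Nachtergaele, S. Starr, *The spectral gap for the ferromagnetic spin-J XXZ chain*, Adv. Theor. Math. Phys. 5 (2001); arXiv:math-ph/0110017.
- [MN] T. Michoel, B. Nachtergaele, *The large-spin asymptotics of the ferromagnetic XXZ chain*, arXiv:math-ph/0307051.
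- [MN2] T. Michoel, B. Nachtergaele, *Central limit theorems for the large-spin asymptotics of quantum spins*, arXiv:math-ph/0310027.
- [MNSS] J. Mulherkar, B. Nachtergaele, R. Sims, S. Starr, *Isolated eigenvalues of the ferromagnetic spin-J XXZ chain with kink boundary conditions*, arXiv:0709.1733.
- [MW] C. Manai, S. Warzel, *The spectral gap and low-energy spectrum in mean-field quantum spin systems*, arXiv:2302.00465.
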